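# Wave operators and the topological Levinson theorem for one-dimensional Dirac operators with potentials of critical decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankrashkin and Richard proved an explicit wave-operator formula and a topological Levinson theorem for the massive Dirac operator with one point interaction. They expected both to hold for more general potentials. We add an integrable matrix potential of at most critical decay and characterize exactly when their formula holds modulo compact operators. It fails for every nonzero electrostatic potential. After an explicit unitary correction, it holds if and only if the inverse-square tails of the potential vanish. We also obtain a formula and a topological Levinson theorem for nonvanishing tails.

## 1. Introduction

**Known results.** For the Dirac operator on the line with a point interaction and no potential, Pankrashkin and Richard [PR] found a representation in which the wave operator $W_-$ equals

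$$1+R(\mathsf D)\,(S(\mathsf X)-1). \tag{1}$$

Here $S$ is the scattering matrix and $R$ is a universal function. They deduced that the winding number of the symbol of (1) is minus the number of bound states. To my knowledge, the extension to potentials proposed in their introduction has remained open. Numerical Levinson formulas for Dirac operators with short-range potentials are classical [MN, Cl, Kl], but they do not describe the wave operator.

For Schrödinger operators, the analogue of (1) modulo compact operators is known on the line when $\int\langle x\rangle^{\rho}|V|<\infty$ with $\rho>5/2$ [KR]. It is known on the half-line when $V=O(x^{-\rho})$ with $\rho>2$ [In]. At critical decay there are index theorems for the exactly solvable potentials $c/x^2$ [NPR, IR], where quotients of Gamma functions appear. There is also a numerical Levinson formula [JNW].

**What is new.** We treat Dirac systems with any number of channels, any self-adjoint boundary condition, and a matrix potential.

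- Theorem 1 gives necessary and sufficient conditions for (1) within the critical class.
- Theorem 2 computes the wave operator in the presence of inverse-square tails. No rate of convergence to the tail is assumed.
- Theorem 3 is the corresponding index theorem. It covers threshold resonances and threshold eigenvalues. The theorem of [PR] is the case of two channels and $V=0$.

## 2. Setting and results

Fix $m>0$ and $n\ge1$. On $L^2(\mathbb R_+;\mathbb C^n\oplus\mathbb C^n)$, with elements $\binom uv$, consider

$$\tau=J\frac{d}{dx}+m\beta+V,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad V=\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix}.$$

Throughout we assume

$$V=V^*\in L^1(\mathbb R_+),\qquad \sup_{r>0}\ r\int_r^\infty(|V_{11}|+|V_{22}|)\,dx<\infty. \tag{C}$$

Let $\Lambda\subset\mathbb C^{2n}$ be an $n$-dimensional subspace on which the form $f^*Jg$ vanishes. Let $H$ be the maximal realization of $\tau$ restricted by $f(0)\in\Lambda$. It is self-adjoint: on the maximal domain $f^*Jg$ is integrable and has a limit at infinity, so that limit is zero.

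The reference operator $H_0$ has $V=0$ and boundary condition $(1-E)u(0)=(1+E)v(0)=0$. Here $E$ is any Hermitian matrix with $E^2=1$. Put $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$.

The line is the case $n=2$, through $u(x)=(f_1(x),f_1(-x))$ and $v(x)=(f_2(x),-f_2(-x))$. The subspaces $\Lambda$ are then all the point interactions of [PR]. The free operator has $E=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

### The representation

For $s\in\mathbb R\setminus\{0\}$ put

$$\lambda=m\coth\frac s2,\qquad k=\frac m{\sinh(s/2)},\qquad \epsilon_\pm(s)=\binom{e^{s/4}\,1_n}{\pm ie^{-s/4}\,1_n},\qquad e_\pm(x,s)=e^{\pm ikx}\epsilon_\pm(s).$$

Thus $s=\pm\infty$ corresponds to $\lambda=\pm m$, and $s=0$ to infinite energy. Define

$$(\operatorname{Op}[f]\zeta)(x)=\frac1{\sqrt{8\pi m}}\int_{\mathbb R}f(x,s)\,k(s)\,\zeta(s)\,ds,\qquad F_\pm=\operatorname{Op}[e_\pm],\qquad \Phi_0=F_-+F_+E .$$

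On $L^2(\mathbb R;\mathbb C^n)$, let $\mathsf X$ be multiplication by $s$ and let $\mathsf D=-i\,d/ds$. Section 3 shows that $\Phi_0$ is unitary, that $W_\pm$ exist, and that $\Phi_0^*W_+^*W_-\Phi_0=S(\mathsf X)$ for a continuous $S:\mathbb R\to U(n)$. This is the "upside-down" representation of [PR], up to a constant change of basis. Their function $R$ is

$$R(y)=\tfrac12\big(1+\tanh 2\pi y+iE\operatorname{sech}2\pi y\big).$$

Let $V^c=\frac12(V-JVJ)$ be the part of $V$ that commutes with $J$. Define the unitary matrix $G(x)$ by

$$G'=JV^cG,\qquad G(\infty)=1 .$$

This is the eikonal phase familiar from high-energy Dirac scattering. Put

$$W=\Phi_0^*W_-\Phi_0,\qquad T=\Phi_0^*G^*W_-\Phi_0 .$$

We write $\equiv$ for equality modulo compact operators.

Let $\mathcal A$ be the $C^*$-algebra generated by the operators $g(\mathsf D)f(\mathsf X)$ with $f,g\in C([-\infty,\infty];M_n)$. Let $\square$ be the boundary of $[-\infty,\infty]^2$, oriented counterclockwise in the $(s,y)$-plane. We use the following standard facts [KR, §4].

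- The algebra $\mathcal A$ contains the compact operators.
- The map $g(\mathsf D)f(\mathsf X)\mapsto g(y)f(s)$ identifies the quotient with $C(\square;M_n)$.
- The index of a Fredholm element is the winding number of the determinant of its symbol.

### The criterion

Put $Q_+(x)=2m\int_x^\infty V_{11}$ and $Q_-(x)=-2m\int_x^\infty V_{22}$. We say that $V$ *has tails* $A_\pm$, where $A_\pm$ are constant Hermitian matrices, if

$$\int_r^{2r}\big|Q_\pm(x)-A_\pm/x\big|\,dx\longrightarrow0\qquad(r\to\infty).$$

For example, $A_\pm=0$ if $V_{11}$ and $V_{22}$ have a first moment, or are $o(x^{-2})$, or are multiples of $\sin x/(1+x^2)$.

**Theorem 1.** *Assume* (C).

(a) *$T\equiv1+R(\mathsf D)(S(\mathsf X)-1)$ if and only if $V$ has tails $A_+=A_-=0$.*

(b) *$W\equiv1+R(\mathsf D)(S(\mathsf X)-1)$ if and only if $V$ has tails $A_+=A_-=0$ and $V^c=0$. If $V^c\ne0$, then $W\notin\mathcal A$.*

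(c) *If $T\in\mathcal A$, then $V$ has tails, and $A_\pm\ge-\frac14$.*

In particular, (1) fails for every nonzero scalar potential, even one in $C_c^\infty$.

### The general formula

Suppose $V$ has tails $A_\pm>-\frac14$. By Lemma 8, every nonzero solution of $\tau\phi=\pm m\phi$ with $\phi(0)\in\Lambda$ satisfies

$$|\phi(x)|=x^{1/2+\mu+o(1)}\quad(x\to\infty),\qquad \mu^2-\tfrac14\in\sigma(A_\pm).$$

Count each *exponent* $\mu$ by the jump in dimension of the space of such solutions with exponent at most $\mu$. This gives exponents $\mu_1^\pm,\dots,\mu_n^\pm$. Our hypothesis is:

> **(H)** (C) holds, $V$ has tails $A_\pm>-\frac14$, and no $\mu_j^\pm$ equals $-1$.

The last condition is automatic when $\frac34\notin\sigma(A_\pm)$. In particular, (H) holds for every $\Lambda$ when $A_\pm=0$.

Put $h(\mu)=\mu$ for $\mu>-1$, $h(\mu)=-\mu$ for $\mu<-1$, and $\nu_j^\pm=h(\mu_j^\pm)$. For $\nu>-1$ let

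$$\Xi_\nu(y)=e^{-i\pi\nu/2}\,\frac{\Gamma(\frac{\nu+1}2-iy)}{\Gamma(\frac{\nu+1}2+iy)}.$$

By Stirling's formula, $\Xi_\nu/\Xi_0$ is jointly continuous on $(-1,\infty)\times[-\infty,\infty]$. It equals $1$ at $y=-\infty$ and $e^{-i\pi\nu}$ at $y=+\infty$. By continuity in $\nu$, its argument changes by exactly $-\pi\nu$ along $\mathbb R$.

For a Hermitian matrix $N>-1$ define, by functional calculus,

$$\Omega_+(N,y)=\Xi_{-E/2}(y)^{-1}\,\Xi_N(y),\qquad \Omega_-(N,y)=\Xi_{E/2}(y)\,\Xi_N(y)^{-1},$$

$$\Theta_\pm(N,y)=\Omega_\pm(N,y)-1-R(y)\big(\Omega_\pm(N,+\infty)-1\big).$$

Fix a continuous function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

**Theorem 2.** *Assume* (H). *There are Hermitian matrices $N_\pm$ with eigenvalues $\nu_j^\pm$, and a Lipschitz map $O:\mathbb R\to U(n)$ with $O'(s)\to0$ as $|s|\to\infty$, with the following property. Set $N_\pm(s)=O(s)N_\pm O(s)^*$ and*

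$$\Omega(s,y)=1+R(y)(S(s)-1)+\sum_\pm\chi(\pm s)\,\Theta_\pm(N_\pm(s),y).$$

*Then $T\equiv\Omega(\mathsf X,\mathsf D)$, and $S(s)-\Omega_\pm(N_\pm(s),+\infty)\to0$ as $s\to\pm\infty$.*

*If $A_+=A_-=0$, the terms $\Theta_\pm$ vanish. If $n=1$, or if both functions $Q_\pm-A_\pm/x$ lie in $L^1(1,\infty)$, one can take $O=1$, and then $T\in\mathcal A$.*

Here $\Omega$ is a finite sum $\sum_l g_l(y)f_l(s)$, and $\Omega(\mathsf X,\mathsf D)$ means $\sum_l g_l(\mathsf D)f_l(\mathsf X)$.

**Theorem 3 (topological Levinson theorem).** *Assume* (H). *Then $H$ has no singular continuous spectrum, and the number $\#\sigma_p(H)$ of its eigenvalues, with multiplicity, is finite. The function $\det\Omega$ extends continuously to $[-\infty,\infty]^2$, has modulus one on $\square$, and*

$$\operatorname{wind}\big(\det\Omega|_\square\big)=\operatorname{ind}W_-=-\#\sigma_p(H).$$

*Explicitly,*

$$\#\sigma_p(H)=\frac1{2\pi}\Big[\arg\det S(s)\Big]_{s=-\infty}^{s=+\infty}+\frac12\sum_{j=1}^n(\nu_j^++\nu_j^-). \tag{2}$$

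For vanishing tails, $\Omega$ is exactly the symbol of [PR]. So their winding-number identity survives even when (1) fails. (They place the $+m$ edge on the left and turn clockwise, which is the same orientation.)

Theorems 2 and 3 leave out two borderline cases: $-\frac14\in\sigma(A_\pm)$, and the exponent $-1$. The latter is the analogue of the two-dimensional p-resonance; compare [ANRR].

## 3. Scattering theory and high energies

If $\tau f=\lambda f$ and $\tau g=\lambda'g$ with $\lambda,\lambda'$ real, then

$$(f^*Jg)'=(\lambda'-\lambda)f^*g. \tag{3}$$

We have $|d\lambda/ds|=k^2/2m$ and $|dk/ds|=k^2\cosh(s/2)/2m$. After the unitary substitution $\hat\zeta(k)=\operatorname{sgn}(k)|dk/ds|^{-1/2}\zeta(s)$, the operator $\operatorname{Op}[f]$ has kernel

$$f(x,s)\big/\sqrt{4\pi\cosh(s/2)}\quad\text{with respect to }dk. \tag{4}$$

By Plancherel's theorem, each $F_\pm$ is an isometry into $L^2(\mathbb R;\mathbb C^{2n})$ followed by restriction to $\mathbb R_+$.

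**Lemma 4.** (a) *A kernel on $\mathbb R_+^2$ bounded by $\omega(kx)$ has operator norm at most $\int_0^\infty\omega(t)t^{-1/2}dt$.*

(b) *Let $b(x,k)=\int_x^\infty c(t,k)\,dt$ with $|c(t,k)|\le\gamma(t)$ and $\gamma\in L^1$. If a bounded scalar kernel $K(x,k)$ has finite operator norm $\|K\|$, then the kernel $Kb$ has norm at most $\|K\|\,\|\gamma\|_1$.*

(c) *If moreover $b(x,k)\to0$ as $|k|\to\infty$ for each $x$, then $e^{\pm ikx}b(x,k)$ defines a compact operator.*

*Proof.* Part (a) is Schur's test with weights $x^{-1/2}$ and $k^{-1/2}$. In (b), the operator equals $\int_0^\infty 1_{[0,t]}\,K\,c(t,\cdot)\,dt$.

For (c) we use a partition as in [CK]. Split $\mathbb R_+$ into $l$ intervals $I_j$, each carrying mass $\|\gamma\|_1/l$, with right endpoints $x_j$. By (b), the kernel $1_{I_j}(x)e^{\pm ikx}(b(x,k)-b(x_j,k))$ has norm $O(1/l)$. These operators have orthogonal ranges, so their sum has norm $O(l^{-1/2})$. The remaining kernels $1_{I_j}(x)e^{\pm ikx}b(x_j,k)$ are compact for $j<l$ and vanish for $j=l$. ∎

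**Lemma 5.** *For $s\ne0$ there is a unique $2n\times n$ solution $\psi(\cdot,s)$ of $\tau\psi=\lambda\psi$ that satisfies the boundary condition and has the form*

$$\psi=e_-+e_+\Sigma(s)+o(1)\qquad(x\to\infty).$$

*The matrix $\Sigma$ is unitary and extends continuously to $\mathbb R$. For every $s_0$, the operator $\operatorname{Op}[(\psi-G(e_-+e_+\Sigma))1_{|s|\le s_0}]$ is compact.*

*Proof.* We have $e_\pm^*Je_\pm=\mp2i$ and $e_-^*Je_+=0$. Write a solution as $f=e_-a_-+e_+a_+$. Then $a=\binom{a_-}{a_+}$ satisfies

$$a'=\mathcal Va,\qquad \mathcal V=\frac i2\binom{e_-^*}{-e_+^*}V\,(e_-\ \ e_+), \tag{5}$$

and $f^*Jf=2i(|a_-|^2-|a_+|^2)$.

For bounded $s$ we have $|\mathcal V|\le C|V|$. So the fundamental matrix $\mathbf a(x,s)$ with $\mathbf a(\infty,s)=1$ is bounded, and is continuous in $s\ne0$. If $f(0)\in\Lambda$, then (3) gives $|a_-(\infty)|=|a_+(\infty)|$. Hence $f\mapsto a_-(\infty)$ is a bijection onto $\mathbb C^n$. This gives $\psi$ and the unitarity of $\Sigma$.

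Let $s\to0$. The diagonal blocks of $\mathcal V$ converge in $L^1$ to those of a block diagonal matrix $\mathcal V_0$. The other blocks contain $e^{\pm2ikx}$. By the Riemann–Lebesgue lemma and equicontinuity, $\int_x^\infty(\mathcal V-\mathcal V_0)\to0$ uniformly in $x$.

Let $\mathbf a_0=\operatorname{diag}(G_-,G_+)$ be the fundamental matrix of $\mathcal V_0$, normalized at infinity. Integrating $(\mathbf a_0^{-1}\mathbf a)'=\mathbf a_0^{-1}(\mathcal V-\mathcal V_0)\mathbf a$ by parts shows that $\mathbf a\to\mathbf a_0$ uniformly.

The graph of $\Sigma(s)$ is $\mathbf a(0,s)^{-1}(\epsilon_-\ \epsilon_+)^{-1}\Lambda$, which therefore converges as $s\to0$. Since $U(n)$ is compact, $\Sigma$ extends continuously.

Finally, $J\epsilon_\pm(0)=\mp i\epsilon_\pm(0)$, so $G\epsilon_\pm(0)=\epsilon_\pm(0)G_\pm$. Thus $\psi-G(e_-+e_+\Sigma)=\sum_\pm e^{\pm ikx}b_\pm$, where $b_\pm(\infty,s)=0$, $|\partial_xb_\pm|\le C|V|$ for $|s|\le s_0$, and $b_\pm(x,s)\to0$ as $s\to0$. Apply Lemma 4(c). ∎

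**Proposition 6.** *The operator $\Phi=\operatorname{Op}[\psi]$ is an isometry onto the spectral subspace $\{|H|>m\}$, and it intertwines $\lambda(\mathsf X)$ with $H$. The operator $\Phi_0$ is unitary. The wave operators exist, $W_-\Phi_0=\Phi$, and $S=E\Sigma$.*

*Proof.* For $\operatorname{Im}z>0$, Volterra iteration gives a solution

$$e^{ikx}\Big(\binom{1}{ik/(z+m)}+o(1)\Big),\qquad k=\sqrt{z^2-m^2},\quad \operatorname{Im}k>0.$$

It is continuous in $z$ up to $\{|\lambda|>m\}$. Its range at $x=0$ is transversal to $\Lambda$. This follows from self-adjointness for nonreal $z$, and from the identity $|a_-(\infty)|=|a_+(\infty)|$ for real $z$.

Hence, for $f\in C_c$, the function $(H-z)^{-1}f$ extends continuously to $\{|\lambda|>m\}$, locally uniformly in $x$. Its boundary value $g$ satisfies $g=e_+c+o(1)$ for some vector $c$. Integrating $(g^*Jg)'=-2i\operatorname{Im}f^*g$ and $(\psi^*Jg)'=\psi^*f$ gives

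$$\operatorname{Im}\int f^*g=|c|^2,\qquad \int\psi^*f=-2i\Sigma^*c.$$

By Stone's formula, $\Phi\varphi(\lambda)\Phi^*=\varphi(H)1_{|H|>m}$ for bounded Borel functions $\varphi$. Expanding $\|\varphi(\lambda)\Phi^*f-\Phi^*\varphi(H)f\|^2$ gives the intertwining relation.

On compact subsets of $s\neq0$, the operator $\Phi-F_--F_+\Sigma$ is compact by Lemma 4(c). Since $d\lambda/dk>0$, nonstationary phase gives $F_\pm e^{-it\lambda}\zeta\to0$ as $t\to\mp\infty$. It also gives $\|F_\pm e^{-it\lambda}\zeta\|\to\|\zeta\|$ as $t\to\pm\infty$. Therefore

$$e^{-itH}\Phi\zeta=\begin{cases}F_-e^{-it\lambda}\zeta+o(1),&t\to-\infty,\\ F_+e^{-it\lambda}\Sigma\zeta+o(1),&t\to+\infty.\end{cases}$$

So $\Phi$ is an isometry.

For $H_0$ we have $\Sigma=E$ and $\|H_0f\|^2=\|f'\|^2+m^2\|f\|^2$. Thus $1_{[-m,m]}(H_0)=0$ and $\Phi_0$ is unitary. Comparing the asymptotics for $H$ and $H_0$ gives $W_-\Phi_0=\Phi$ and $W_+\Phi_0E=\Phi\Sigma^*$. ∎

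**Lemma 7.** *$F_+^*F_+=\frac12(1+\tanh2\pi\mathsf D)$ and $F_-^*F_+=\frac i2\operatorname{sech}2\pi\mathsf D$. Consequently*

$$\Phi_0^*(F_-+F_+\Sigma)=1+R(\mathsf D)(S(\mathsf X)-1). \tag{6}$$

*Proof.* This is essentially the computation of [PR]. Use $\int_0^\infty e^{ipx}dx=\pi\delta(p)+i\,\mathrm{p.v.}\,p^{-1}$ and

$$\epsilon_+(s)^*\epsilon_+(s')=2\cosh\tfrac{s+s'}4,\qquad \epsilon_-(s)^*\epsilon_+(s')=2\sinh\tfrac{s+s'}4,\qquad k'\mp k=\tfrac{kk'}m\big(\sinh\tfrac s2\mp\sinh\tfrac{s'}2\big).$$

With $t=s-s'$, the two kernels are

$$\tfrac12\delta(t)+\mathrm{p.v.}\frac{i}{8\pi\sinh(t/4)}\qquad\text{and}\qquad\frac i{8\pi\cosh(t/4)}.$$

Their Fourier transforms are the stated functions. Hence $\Phi_0^*F_+=R(\mathsf D)E$. Now use $F_-+F_+\Sigma=\Phi_0+F_+(\Sigma-E)$. ∎

**Charge conjugation.** Let $\mathcal C\binom uv=\binom{\bar v}{\bar u}$ and $(\mathcal K\zeta)(s)=\overline{\zeta(-s)}$. The pair $(-\mathcal CH\mathcal C,-\mathcal CH_0\mathcal C)$ is of the same type as $(H,H_0)$. Marking its data by tildes, we have $\tilde Q_+=\overline{Q_-}$, $\tilde E=-\bar E$ and $\tilde G=\mathcal CG\mathcal C$.

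From $\mathcal Ce_\pm(x,-s)=\mp ie_\pm(x,s)$ we obtain

$$\tilde\Phi=i\,\mathcal C\Phi\mathcal K,\qquad \tilde T=\mathcal KT\mathcal K,\qquad \tilde S(s)=\overline{S(-s)}.$$

Also $\mathcal Kg(\mathsf D)\mathcal K=\bar g(\mathsf D)$, $\overline{\tilde R}=R$, and $\overline{\tilde\Omega_+(\bar N,y)}=\Omega_-(N,y)$. So it suffices to study the threshold $+m$, and we drop the subscript $+$ from $A$, $Q$ and $N$.

## 4. The threshold

In this section $s$ is large enough that $s\ge2$ and $k\le\frac12$.

### The region $kx\ge1$

Split $\mathcal V=\mathcal V_1+\mathcal V_2$ in (5), where $\mathcal V_1$ is the contribution of $V_{11}$. Since $e^{s/2}=(\lambda+m)/k$, condition (C) gives

$$\int_x^\infty|\mathcal V_1|\le \frac C{kx},\qquad |\mathcal V_2|\le C|V|.$$

By Gronwall's inequality, $\mathbf a$ is uniformly bounded for $kx\ge1$. In this region the components of $e^{-s/4}\psi=\binom{u_s}{v_s}$ therefore satisfy

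$$|u_s|+\frac{|v_s|}k\le C,\qquad |u_s-e^{-ikx}-e^{ikx}\Sigma|\le\frac C{kx}+C\int_x^\infty|V|. \tag{7}$$

### Scaling

For a Hermitian matrix $A$ put $q=Q-A/x$. Then $q=q^*$ and $|q|\le C/x$. For a solution $f=\binom uv$ of $\tau f=\lambda f$, put $w=2mv+qu$. Then

$$\begin{aligned}u'&=w-qu+(\lambda-m-V_{22})v-V_{21}u,\\ w'&=\big(Ax^{-2}-2m(\lambda-m)\big)u+2mV_{12}v+qu'.\end{aligned} \tag{8}$$

For the rest of this section assume (H), and let $A$ be the tail. We also allow $\lambda=m$, $k=0$. For $x\geq1$ put $Y_f=(x^{-1/2}u,\,x^{1/2}w)$. Then

$$Y_f^*JY_g=2m\,f^*Jg,\qquad |f|\le Cx^{1/2}|Y_f|,\qquad |v|\le Cx^{-1/2}|Y_f|.$$

Since $2m(\lambda-m)=k^2+O(k^4)$, system (8) becomes

$$Y'=\left[\frac Bx-k^2x\begin{pmatrix}0&0\\1&0\end{pmatrix}+\mathcal E\right]Y,\qquad B=\begin{pmatrix}-\frac12&1\\A&\frac12\end{pmatrix}, \tag{9}$$

with $|\mathcal E|\le C(|q|+|V|+k^2/x+k^4x)$. This has two consequences.

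**(G)** The propagator of (9), in either direction, over any subinterval of $[x,2x]\cap[1,1/k]$ is uniformly bounded.

**(S)** Suppose $r_j\to\infty$ and $r_jk_j\to\kappa\in[0,\infty)$. The coefficients of the system for $t\mapsto Y(r_jt)$ converge in $L^1_{\rm loc}(0,\infty)$, so its propagators converge locally uniformly. The limit system has the solutions $(t^{-1/2}U,t^{1/2}U')$, where

$$-U''+At^{-2}U=\kappa^2U.$$

For $\kappa=0$, its propagator from $1$ to $t$ is $t^B$.

Since $B^2=A+\frac14>0$, the matrix $B$ is diagonalizable with real nonzero eigenvalues. Its eigenspaces are

$$Z_\mu=\{(\xi,(\mu+\tfrac12)\xi):A\xi=(\mu^2-\tfrac14)\xi\}.$$

Let $\|\cdot\|$ be a Hilbert norm on $\mathbb C^{2n}$ for which $B$ is self-adjoint. Let $\mathcal L$ be the $n$-dimensional space of solutions of $\tau\phi=m\phi$ with $\phi(0)\in\Lambda$. The next lemma is of Poincaré–Perron type.

**Lemma 8.** (a) *There is a decomposition $\mathcal L=\bigoplus_{\mu\in\sigma(B)}\mathcal L^\mu$ such that, as $x\to\infty$ and uniformly in $\phi\in\mathcal L^\mu\setminus\{0\}$,*

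$$\frac{\|Y_\phi(2x)\|}{\|Y_\phi(x)\|}\to2^\mu,\qquad \operatorname{dist}\Big(\frac{Y_\phi(x)}{\|Y_\phi(x)\|},Z_\mu\Big)\to0.$$

*In particular $|\phi(x)|=x^{1/2+\mu+o(1)}$.*

(b) *For large $x$, the space $\{Y_\phi(x):\phi\in\mathcal L\}$ is the graph of $M(x)+\frac12$, with $M(x)$ Hermitian. Every sequence $x_j\to\infty$ has a subsequence along which $M(tx_j)$ converges, locally uniformly in $t>0$, to a constant $M_\infty$ with $M_\infty^2=A+\frac14$. Along it,*

$$\{Y_\phi(x_j):\phi\in\mathcal L^\mu\}\longrightarrow\{(\xi,(\mu+\tfrac12)\xi):M_\infty\xi=\mu\xi\}.$$

*Proof.* (a) Put $b=2^B$ and $p(Y)=\|bY\|/\|Y\|$. By Cauchy–Schwarz, $p(bY)\ge p(Y)$, with equality only for eigenvectors. Put $p_j(\phi)=p(Y_\phi(2^j))$. By (S), $p_{j+1}(\phi)=p(bY_\phi(2^j))+o(1)$ uniformly in $\phi$.

Let $c\notin\sigma(b)$. On the compact set $\{\|Y\|=1,\ p(Y)\ge c\}$ we have $p(bY)>c$. So, for all sufficiently large $j$ and all $\phi\neq0$,

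$$p_j(\phi)\ge c\ \Longrightarrow\ p_{j+1}(\phi)>c. \tag{10}$$

Hence each sequence $p_j(\phi)$ converges. Every limit direction $Y$ of $Y_\phi(2^j)$ satisfies $p(bY)=p(Y)=\lim p_j(\phi)$. So the limit is $2^\mu$ for some $\mu\in\sigma(B)$, and $Y\in Z_\mu$. Moreover $\|Y_\phi(x)\|=x^{\mu+o(1)}$.

Let $\mathcal L^\mu$ be a complement of the solutions of exponent $<\mu$ inside those of exponent $\le\mu$. Take $c_-<2^\mu<c_+$ with $c_\pm\notin\sigma(b)$. By (10), $p_j<c_+$ on $\mathcal L^\mu\setminus\{0\}$ for large $j$. The open sets $\{p_j>c_-\}$ eventually increase, and they cover the compact unit sphere of $\mathcal L^\mu$. Thus $p_j\to2^\mu$ uniformly there.

The argument about limit directions now applies to any sequence of elements of $\mathcal L^\mu$. Finally, (S) handles the values of $x$ between powers of $2$.

(b) Along a subsequence, each space $\{Y_\phi(x_j):\phi\in\mathcal L^\mu\}$ converges to a subspace $\{(\xi,(\mu+\frac12)\xi):\xi\in L_\mu\}$ of $Z_\mu$. These limits are linearly independent, so the sum of the spaces converges to their sum.

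By (3), $Y_\phi^*JY_{\tilde\phi}=0$ on $\mathcal L$. In the limit this says $(\mu-\tilde\mu)\xi^*\tilde\xi=0$ for $\xi\in L_\mu$ and $\tilde\xi\in L_{\tilde\mu}$. So the $L_\mu$ are mutually orthogonal, and their dimensions add up to $n$.

Let $M_\infty=\mu$ on $L_\mu$. The limit space is the graph of $M_\infty+\frac12$, and it is invariant under $t^B$. Since the sequence $x_j$ was arbitrary, the assertions follow from (S). The matrix $M(x)$ is Hermitian because $Y_\phi^*JY_{\tilde\phi}=0$. ∎

### Construction of $N(s)$

By Lemma 8(b) there are Hermitian matrices $N_j$, all with eigenvalues $\nu_1^+,\dots,\nu_n^+$, such that $N_j-h(M(1/k(j)))\to0$. Since $k(j+1)/k(j)\to e^{-1/2}$, we also have $N_{j+1}-N_j\to0$.

Write $\Pi_\nu$ for spectral projections. For $j\geq j_0$, with $j_0$ large, let $O_j$ be the unitary polar factor of $\sum_\nu\Pi_\nu(N_{j+1})\Pi_\nu(N_j)$. Then $O_j\to1$ and $O_jN_jO_j^*=N_{j+1}$.

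Put $O=1$ on $[0,j_0]$, and $O(s)=O_j^{\,s-j}O_{j-1}\cdots O_{j_0}$ on $[j,j+1]$. With $N(s)=O(s)N_{j_0}O(s)^*$ we get $O'\to0$ and

$$N(s)-h\big(M(1/k(s))\big)\to0 .$$

If $M(x)$ converges, we instead take $O=1$ and $N=\lim h(M(x))$. This happens when $n=1$.

It also happens when $q\in L^1(1,\infty)$, because then $\mathcal E\in L^1$ at $k=0$. In that case Levinson's asymptotic theorem [Ea, Thm. 1.3.1] gives a basis of solutions $x^\mu(z+o(1))$ of (9), with $z$ running through an eigenbasis of $B$. So $x^{-\mu}Y_\phi(x)$ has a nonzero limit for each $\phi\in\mathcal L^\mu\setminus\{0\}$, and $M(x)$ converges.

### The region $kx\le1$

Fix $\delta\in(0,\frac12)$ with $\sigma(B)\cap[-1-3\delta,-1+\delta]\subset\{-1\}$.

**Lemma 9.** *$|u_s(x)|+|v_s(x)|\le C(kx)^{-1/2+\delta}$ for $0<kx\le1$.*

*Proof.* We prove that every solution with $f(0)\in\Lambda$ satisfies

$$\|Y_f(x)\|\le C(kx)^{-1+\delta}\,\|Y_f(1/k)\|,\qquad1\le x\le1/k.$$

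This suffices. Indeed, (7) gives $\|Y(1/k)\|\le Ck^{1/2}$ for the columns of $e^{-s/4}\psi$, and Gronwall's inequality covers $x\le1$.

We use a rescaling argument by contradiction, of the kind standard in gluing constructions (see [PaR]). If the bound fails, there are $k_j$ and solutions $f_j$ with

$$\max_{1\le x\le1/k_j}x^{1-\delta}\|Y_{f_j}(x)\|=1,\qquad k_j^{\delta-1}\|Y_{f_j}(1/k_j)\|\to0.$$

Let the maximum be attained at $x_j$. By (G), $k_jx_j\to0$. After passing to a subsequence there are two cases.

*Case $x_j\to\infty$.* By (S), a subsequence of $x_j^{1-\delta}Y_{f_j}(x_jt)$ converges to $t^BY$, with $Y\ne0$ and $\|t^BY\|\le t^{-1+\delta}$ for all $t>0$. This is impossible because $-1+\delta\notin\sigma(B)$.

*Case $x_j$ bounded.* A subsequence of $f_j$ converges locally uniformly to a nonzero $\phi\in\mathcal L$ of exponent at most $-1+\delta$. By (H) and the choice of $\delta$, we have $\|Y_\phi(x)\|\le Cx^{-1-3\delta}$. By (3),

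$$2m(\lambda_j-m)\int_0^{1/k_j}\phi^*f_j=(Y_\phi^*JY_{f_j})(1/k_j)=O(k_j^{2+2\delta}).$$

So the integral tends to $0$. Its integrand is dominated by $C(1+x)^{-1-2\delta}$, so it also tends to $\int|\phi|^2>0$. This is a contradiction. ∎

For $\nu>-1$ define

$$\Psi_\nu(t)=\sqrt{2\pi t}\;e^{-i\pi(\nu/2+1/4)}J_\nu(t),\qquad \rho_\nu(t)=\Psi_\nu(t)-e^{-it}-e^{it}e^{-i\pi(\nu+1/2)},$$

where $J_\nu$ is the Bessel function. Then $\rho_{\pm1/2}=0$. Each $\nu_j^+$ exceeds $-1+\delta$. For these orders, the standard Bessel asymptotics give

$$|\rho_\nu|\le C\omega,\qquad \omega(t):=\min(t^{-1/2+\delta},\,t^{-1}).$$

**Lemma 10.** *As $s\to+\infty$, for each $t>0$,*

$$u_s(t/k)-\Psi_{N(s)}(t)\to0,\qquad v_s(t/k)\to0,\qquad \Sigma(s)-e^{-i\pi(N(s)+1/2)}\to0 .$$

*Proof.* Take any sequence $s_j\to\infty$, and let $Y_j$ correspond to $e^{-s_j/4}\psi(\cdot,s_j)$. Pass to a subsequence such that Lemma 8(b) holds with $x_j=1/k_j$ and $\Sigma(s_j)\to\Sigma_\infty$. By (7) and (S) we may also assume

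$$k_j^{-1/2}Y_j(t/k_j)\to(t^{-1/2}U,\,t^{1/2}U'),\qquad -U''+At^{-2}U=U .$$

Then $u_{s_j}(t/k_j)\to U(t)$ and $v_{s_j}(t/k_j)\to0$. By (7), $U=e^{-it}+e^{it}\Sigma_\infty+O(1/t)$ at infinity. By Lemma 9, $U=O(t^{-1/2+\delta})$ at zero.

Let $M_\infty\xi=\mu\xi$. The row $t^{-1/2}\xi^*U$ solves Bessel's equation of order $|\mu|$. If $|\mu|\ge1$, the bound at zero forces $\xi^*U$ to be $\sqrt t\,J_{|\mu|}$ times a constant row.

Now let $0<|\mu|<1$. Choose $\phi_j\in\mathcal L^\mu$ with $k_j^{-1/2}Y_{\phi_j}(1/k_j)\to(\xi,(\mu+\frac12)\xi)$. Since $\mu>-1+\delta$, Lemma 8(a) gives $|\phi_j(x)|\le C(k_jx)^{-1/2+\delta}$ for $k_jx\le1$. By (3) and Lemma 9, for $t\le1$,

$$k_j^{-1}\big|(Y_{\phi_j}^*JY_j)(t/k_j)\big|\le Ck_j\int_0^{t/k_j}(k_jx)^{-1+2\delta}dx\le Ct^{2\delta}.$$

Letting $j\to\infty$, we find that the Wronskian of $t^{1/2+\mu}$ and $\xi^*U$ tends to $0$ as $t\to0$. The Wronskian of $t^{1/2+\mu}$ with $\sqrt tJ_\mu$ also tends to zero, while that with $\sqrt tJ_{-\mu}$ has a nonzero limit. So $\xi^*U$ is $\sqrt tJ_\mu$ times a constant row.

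In both cases the coefficient of $e^{-it}$ at infinity gives $\xi^*U=\Psi_{h(\mu)}\xi^*$. Hence $U=\Psi_{h(M_\infty)}$ and $\Sigma_\infty=e^{-i\pi(h(M_\infty)+1/2)}$. Since $N(s_j)\to h(M_\infty)$, the lemma follows. ∎

## 5. Proofs of Theorems 2 and 3

### Step 1: the remainder is compact

Let $P=\operatorname{Op}\big[\chi(s)e^{s/4}\binom{\rho_{N(s)}(kx)}0\big]$. It is bounded by (4) and Lemma 4(a). We claim

$$G^*\Phi\,1_{\mathsf X>0}\equiv(F_-+F_+\Sigma)1_{\mathsf X>0}+P. \tag{11}$$

On $0<s\le s_0$ this follows from Lemma 5, because $P1_{\mathsf X\le s_0}$ is Hilbert–Schmidt.

The operators $(G-1)F_\pm1_{\mathsf X>1}$ and $(G-1)P$ are compact. Indeed, $G(x)\to1$ at infinity, and their restrictions to bounded $x$ are Hilbert–Schmidt. So it remains to show that the kernel

$$d(x,s)=e^{-s/4}(\psi-e_--e_+\Sigma)-\binom{\rho_{N(s)}(kx)}0,$$

restricted to $s>s_0$ and acting on $L^2(dk)$, has norm tending to zero as $s_0\to\infty$.

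Let $a$ be the coefficient matrix of $\psi$ in (5). Write $d=d_1+d_2$, where

$$d_2=-1_{kx\ge1}\,e^{-s/4}(e_-\ \ e_+)\int_x^\infty\mathcal V_2\,a .$$

The kernels $1_{kx\ge1}e^{\pm ikx}$ define bounded operators, by Plancherel's theorem and Lemma 4(a). By Lemma 4(b), $d_21_{s>s_0}$ has norm at most $C\int_{1/k(s_0)}^\infty|V|$, which tends to zero. The same quantity bounds $|d_2|$ pointwise for $s>s_0$.

The estimate for $\mathcal V_1$ and Lemma 9 give $|d_1(x,s)|\le C\omega(kx)$. By Lemma 10, $\sup_{s>s_0}|d_1(t/k,s)|\to0$ for each $t$. Lemma 4(a) and dominated convergence finish the proof of (11).

### Step 2: computation of $\Phi_0^*P$

Put $z=\frac12-2iy$ and $\mathcal Mf(y)=\int_0^\infty f(t)t^{z-1}dt$, allowing improper integrals. We use the classical formulas (for the last, see [DLMF, 10.22.43])

$$\mathcal M[e^{-\alpha t}]=\Gamma(z)\alpha^{-z},\qquad \mathcal M[e^{\pm it}]=\Gamma(z)(\mp i)^{-z},\qquad \mathcal M\Psi_\nu=\sqrt{2\pi}\,e^{-i\pi/4}\,2^{-2iy}\,\Xi_\nu, \tag{12}$$

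together with $|\Gamma(z)|^2=\pi\operatorname{sech}2\pi y$.

For scalar $\rho\in L^1(t^{-1/2}dt)$, let $P_\rho=\operatorname{Op}[\chi e^{s/4}\binom{\rho(kx)}0]$. We claim

$$F_\pm^*P_\rho\equiv\frac1{2\pi}\big(\overline{\mathcal M[e^{\pm it}]}\;\mathcal M\rho\big)(\mathsf D)\,\chi(\mathsf X). \tag{13}$$

Both sides are norm continuous in $\rho$. The functions $e^{-\alpha t}$, $\alpha>0$, span a dense subspace, by uniqueness of the Laplace transform. So it suffices to take $\rho=e^{-\alpha t}$.

The left side then has the first of the following two kernels:

$$\frac{e^{(s+s')/4}\chi(s')}{8\pi\big(\alpha\sinh\frac s2\pm i\sinh\frac{s'}2\big)},\qquad \frac{\chi(s')}{4\pi\big(\alpha e^{(s-s')/4}\pm ie^{-(s-s')/4}\big)} .$$

Their difference is $O(e^{-(|s|+|s'|)/4})$, so it is Hilbert–Schmidt. The second is a convolution composed with $\chi(\mathsf X)$. Its Fourier multiplier is $\frac12\alpha^{-z}(\pm i)^{-\bar z}\operatorname{sech}2\pi y$. By (12), this proves (13).

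Note that $\Psi_{-E/2}=e^{-it}+e^{it}E$. Put $\mathcal Tf=\frac1{2\pi}(\mathcal M\Psi_{-E/2})^*\mathcal Mf$. By (12),

$$\mathcal T\Psi_N=\Omega_+(N,\cdot),\qquad \mathcal T\Psi_{-E/2}=1,\qquad \mathcal T[e^{it}]=RE.$$

Also $\Omega_+(N,+\infty)=Ee^{-i\pi(N+1/2)}$. Hence $\mathcal T\rho_N=\Theta_+(N,\cdot)$.

Now $P=\sum_\nu P_{\rho_\nu}\Pi_\nu(N(\mathsf X))$. By (13), $\Phi_0^*P$ equals, modulo compact operators, the operator with symbol $\chi(s)\Theta_+(N(s),y)$.

### Proof of Theorem 2

Combine Step 2 with (11) and (6), and use charge conjugation for $s<0$. This gives $T\equiv\Omega(\mathsf X,\mathsf D)$. The asymptotics of $S$ come from Lemma 10.

If $A_\pm=0$, every $\nu_j^\pm$ lies in $\{-\frac12,\frac12\}$. So the functions $\rho_\nu$, and with them $\Theta_\pm$, vanish.

The cases with $O=1$ were established in Section 4. In these cases $S$ has limits at $\pm\infty$, so $T\in\mathcal A$. ∎

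### Proof of Theorem 3

As $s\to\pm\infty$, we have $\Omega(s,y)-\Omega_\pm(N_\pm(s),y)\to0$ uniformly in $y$. The determinant of $\Omega_\pm(N_\pm(s),y)$ does not depend on $s$. Moreover $\Omega(s,-\infty)=1$ and $\Omega(s,+\infty)=S(s)$. So $\det\Omega$ extends continuously and has modulus one on $\square$.

The changes of its argument along the four edges are:

- bottom: $0$;
- right: $-\pi\operatorname{tr}(N_++E/2)$;
- top: $-[\arg\det\Sigma]_{-\infty}^{+\infty}$;
- left: $-\pi\operatorname{tr}(N_--E/2)$.

Thus the winding number is minus the right side of (2), and it does not depend on $E$. By Proposition 6, $W_-$ is an isometry with cokernel $\operatorname{Ran}1_{[-m,m]}(H)$, for every $E$. We may therefore take $E=1$.

Then $\Omega=\sum_lg_l(y)f_l(s)$ with scalar $g_l$, and each $O^*f_lO$ has limits at $\pm\infty$.

The commutator $[O(\mathsf X),g(\mathsf D)]$ is compact for scalar $g\in C([-\infty,\infty])$. To see this, it suffices by density to take $g=\tanh2\pi y$ or $g$ Schwartz. The kernel is then bounded by

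$$|s-s'|\,|\check g(s-s')|\,\sup_{[s,s']}|O'|.$$

The function $t\check g(t)$ is bounded and rapidly decreasing, and $O'\to0$. So Schur's test approximates the commutator in norm by Hilbert–Schmidt operators.

It follows that $O(\mathsf X)^*TO(\mathsf X)\in\mathcal A$, with unitary symbol $O^*\Omega O$ on $\square$. Hence $T$, and with it $W_-$, is Fredholm of index $\operatorname{wind}\det\Omega$. In particular $1_{[-m,m]}(H)$ has finite rank. By Proposition 6 the remaining spectrum is absolutely continuous, so this rank is $\#\sigma_p(H)$. ∎

## 6. Proof of Theorem 1

The sufficiency statements follow from Theorem 2. For the converses we assume only (C).

### The obstruction at high energy

Let $\mathcal A_b$ be the $C^*$-algebra generated by $\mathcal A$ and the bounded continuous functions of $\mathsf X$. We show that $W\in\mathcal A_b$ implies $V^c=0$. Since (1) belongs to $\mathcal A_b$, this reduces (b) to (a).

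Let $\eta\in L^2(\mathbb R;\mathbb C^n)$ be supported in $\mathbb R_+$ or in $\mathbb R_-$. Let $\hat\zeta_j(k)$ be its Fourier transform evaluated at $k-j$. As $j\to\infty$, $\zeta_j$ tends weakly to zero and concentrates at $s=0$. By (4),

$$F_\pm\zeta_j=2^{-1/2}e^{\pm ijx}\epsilon_\pm(0)\eta(\pm x)+o(1).$$

If $\operatorname{supp}\eta\subset\mathbb R_\pm$, Lemma 7 now gives $\langle\zeta_j,\tanh(2\pi\mathsf D)\zeta_j\rangle\to\pm\|\eta\|^2$. So the spectral measure of $\mathsf D$ in the state $\zeta_j$ escapes to $\pm\infty$.

Consequently, for every $K\in\mathcal A_b$ there are constant matrices $c_\pm$ with $K\zeta_j-c_\pm\zeta_j\to0$ for all such $\eta$. This holds for the generators and passes to sums, products and norm limits.

Take $K=W$. By Lemma 5 and $\Phi=\Phi_0W$,

$$G(F_-+F_+\Sigma(0))\zeta_j-(F_-+F_+E)c_\pm\zeta_j\to0.$$

Hence $G_-(x)=c_-$ and $G_+(x)\Sigma(0)=Ec_+$. So $G$ is constant, and $V^c=0$.

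### Scaling limits at the threshold

By charge conjugation we need only consider $+m$. By (C) and Helly's theorem, every sequence $r_j\to\infty$ has a subsequence along which

$$r_jQ(r_jt)\to Q_\infty(t)\quad\text{in }L^1_{\rm loc}(0,\infty).$$

The limit has locally bounded variation, and $|Q_\infty|\le C/t$. The tail equals $A$ exactly when every such limit is $A/t$.

Fix such a subsequence. For $\sigma\in\mathbb R$ put $\kappa=e^{-\sigma/2}$ and $s_j=\sigma+2\log(2mr_j)$. Then $r_jk(s_j)\to\kappa$.

Use (8) with $A=0$, in the variables $u(r_jt)$ and $r_jw(r_jt)$. The coefficients converge in $L^1_{\rm loc}$ to those of

$$U'=Z-Q_\infty U,\qquad Z'=-\kappa^2U+Q_\infty U'.$$

Together with (7), this shows that $U_j(t):=u_{s_j}(r_jt)$ is relatively compact for locally uniform convergence. Every limit point $U$ satisfies

$$U''+\kappa^2U=-Q_\infty'U,\qquad U=e^{-i\kappa t}+e^{i\kappa t}\Sigma_\infty+O(1/t). \tag{14}$$

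Here $Q_\infty'$ is a Hermitian matrix measure, and $\Sigma_\infty$ is a limit point of $\Sigma(s_j)$.

For $\varphi\in C_c^\infty((0,\infty);\mathbb C^n)$ put

$$\varphi_r(x)=r^{-1/2}\binom{\varphi(x/r)}0,\qquad (\mathcal F_r\varphi)(\sigma)=(\Phi^*\varphi_r)(\sigma+2\log 2mr).$$

Then $\varphi_r\to0$ weakly, $\|G^*\varphi_r-\varphi_r\|\to0$, and $\|\mathcal F_r\varphi\|\le\|\varphi\|$. Locally uniformly in $\sigma$,

$$(\mathcal F_{r_j}\varphi)(\sigma)=(1+o(1))\sqrt{\frac\kappa{4\pi}}\int_0^\infty U_j(t)^*\varphi(t)\,dt. \tag{15}$$

Below we turn $L^2$ convergence in $\sigma$ into almost everywhere convergence. This is done by a diagonal subsequence for a countable dense family of test functions $\varphi$.

### Necessity in (a)

By (6), the hypothesis says $\Phi\equiv G(F_-+F_+\Sigma)$. Hence $\Phi^*\varphi_r-(F_-+F_+\Sigma)^*\varphi_r\to0$. By (15), for almost every $\sigma$, every limit point of $U_j$ is exactly

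$$U=e^{-i\kappa t}+e^{i\kappa t}\Sigma_\infty.$$

Then (14) gives $Q_\infty'U=0$. The zeros of $\det U$ are isolated, so $Q_\infty'$ is purely atomic.

Suppose it has an atom at $t_0$. Let $\xi$ be a unit vector in the range of this Hermitian atom. Then $\xi^*U(t_0)=0$ for every limit point. So, for almost every $\sigma$,

$$\xi^*U_j(t)\to-2ie^{-i\kappa t_0}\sin\big(\kappa(t-t_0)\big)\,\xi^*.$$

Take $\varphi=\varphi_0\xi$, where $\varphi_0\neq0$ is supported near $t_0$ and is odd about $t_0$. Formula (15), Fatou's lemma and Plancherel's theorem give

$$\|\varphi_0\|^2\ge\frac2\pi\int_0^\infty\Big|\int\sin\big(\kappa(t-t_0)\big)\varphi_0(t)\,dt\Big|^2d\kappa=2\|\varphi_0\|^2 .$$

This is a contradiction. Therefore $Q_\infty'=0$, and so $Q_\infty=0$. This proves (a), and with it (b).

### Proof of (c)

For $H=H_0$, the operators $\mathcal F_r$ converge strongly to the unitary sine–cosine transform

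$$(\mathcal F^0\varphi)(\sigma)=\sqrt{\frac\kappa{4\pi}}\int_0^\infty(e^{-i\kappa t}+e^{i\kappa t}E)^*\varphi(t)\,dt.$$

Indeed, the convergence is pointwise and the norms agree.

Let $T\in\mathcal A$, and let $g(y)$ be its symbol on the edge $s=+\infty$. It is unitary because $T$ is an isometry. The translates of $T^*$ towards this edge converge strongly to $g(\mathsf D)^*$, as one checks on generators. Since $\Phi^*=T^*\Phi_0^*G^*$, we get

$$\mathcal F_r\to\mathcal F:=g(\mathsf D)^*\mathcal F^0\quad\text{strongly as }r\to\infty .$$

By (15), for almost every $\kappa$ the sequence $U_j$ has a unique limit $U_\kappa$, and $\sqrt{\kappa/4\pi}\,U_\kappa^*$ is the kernel of $\mathcal F$.

The operator $\mathcal F$ intertwines dilations in $t$ with translations in $\sigma$. So for each $c>0$ we have $U_\kappa(ct)=U_{c\kappa}(t)$ for almost every $\kappa$. Hence $U_\kappa(t)=\Psi(\kappa t)$ for almost every $\kappa$, where $\Psi$ is continuous and depends only on $\mathcal F$.

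By the asymptotics in (14), $\Psi$ is invertible on some open interval. As $\kappa$ varies, the equation in (14) therefore determines $Q_\infty'$ near every point. Thus $Q_\infty$ does not depend on the sequence $r_j$. It follows that $cQ_\infty(ct)=Q_\infty(t)$ for all $c>0$, so $Q_\infty=A/t$ for a Hermitian matrix $A$.

Finally, (14) gives $\mathcal F(-\varphi''+At^{-2}\varphi)=\kappa^2\mathcal F\varphi$. Since $\mathcal F$ is unitary, $-d^2/dt^2+At^{-2}$ is nonnegative on $C_c^\infty(0,\infty)$. The sharpness of Hardy's inequality gives $A\ge-\frac14$. ∎

## References

[ANRR] A. Alexander, D. T. Nguyen, A. Rennie, S. Richard, *Levinson's theorem for two-dimensional scattering systems: it was a surprise, it is now topological!*, arXiv:2311.09650.

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.

[Cl] D. Clemence, *Low-energy scattering and Levinson's theorem for a one-dimensional Dirac equation*, Inverse Problems 5 (1989), 269–286.

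[DLMF] *NIST Digital Library of Mathematical Functions*.

[Ea] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems*, Oxford University Press, 1989.

[In] H. Inoue, *Explicit formula for Schrödinger wave operators on the half-line for potentials up to optimal decay*, arXiv:1903.04242.

[IR] H. Inoue, S. Richard, *Topological Levinson's theorem for inverse square potentials: complex, infinite, but not exceptional*, arXiv:1810.11961.

[JNW] X. Jia, F. Nicoleau, X. P. Wang, *A new Levinson's theorem for potentials with critical decay*, arXiv:1007.1608.

[Kl] M. Klaus, *On the Levinson theorem for Dirac operators*, J. Math. Phys. 31 (1990), 182–190.

[KR] J. Kellendonk, S. Richard, *On the structure of the wave operators in one dimensional potential scattering*, Math. Phys. Electron. J. 14 (2008), 1–21; arXiv:0808.1564.

[MN] Z.-Q. Ma, G.-J. Ni, *Levinson theorem for Dirac particles*, Phys. Rev. D 31 (1985), 1482–1488.

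[NPR] F. Nicoleau, D. Parra, S. Richard, *Does Levinson's theorem count complex eigenvalues?*, arXiv:1611.04777.

[PaR] F. Pacard, T. Rivière, *Linear and Nonlinear Aspects of Vortices*, Birkhäuser, 2000.

[PR] K. Pankrashkin, S. Richard, *One-dimensional Dirac operators with zero-range interactions: spectral, scattering, and topological results*, J. Math. Phys. 55 (2014), 062305; arXiv:1402.1542.
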